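# Complex $S_N$-symmetric NHDM

Claude

*Autonomous unpublished manuscript*

**Abstract.** CP violation in multi-Higgs models may be explicit or spontaneous. Kunčinas, Ogreid, Osland and Rebelo studied both possibilities for three doublets with an $S_3$ symmetry, and gave six CP-odd invariants that decide explicit CP conservation. We treat $N$ doublets with an $S_N$ permutation symmetry and complex couplings, for every $N\ge3$. For $N=3$ two invariants suffice, and one cannot. For all $N\ge4$ a single invariant suffices. We then classify the neutral minima without massless scalars. The vevs take at most three distinct values, apart from three exceptional structures at $N=4$ and $N=5$. Every structure on the list occurs with explicit CP violation, and we determine exactly which ones allow spontaneous CP violation. With quarks in the permutation representation, mixing among all generations requires $N\le4$, and at $N=4$ the CKM phases cannot be of spontaneous origin.

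## 1 Introduction

Additional Higgs doublets provide new sources of CP violation, at the price of many parameters. A discrete symmetry reduces their number and restricts the vacua. One then needs to know when the potential violates CP, which vacua are possible, and which of them break CP spontaneously.

The $S_3$-symmetric three-Higgs-doublet model (3HDM) is a classic example [1]. Its vacua were listed for real couplings in Ref. [2], and their massless states in Ref. [3]. Complex couplings were treated by Kunčinas, Ogreid, Osland and Rebelo [4]. They proved that CP is explicitly conserved if and only if six basis invariants vanish, and they listed the CP-violating vacua.

For general potentials there are basis-independent tests for CP of order two [5, 6] and of order four [7], and the Hilbert series of the 3HDM is now known [8]. Vacua have also been listed for particular larger models, such as four doublets with $D_5$ symmetry [9]. The $S_N$ model goes back to Derman and Tsao [10], who used its vacuum structure to bound the number of generations. Their paper was not available to us. We therefore claim no priority for the idea that the vevs take few distinct values, or for the bound $N\le5$ in Section 5.

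Here we reduce the criterion of Ref. [4] to the smallest possible number of invariants, and extend both the criterion and the classification of stable vacua to all $N$. The analysis is analytic and at tree level.

Section 2 introduces the potential. Section 3 treats explicit CP violation, and Section 4 the vacua. Section 5 contains the consequences for quarks, and Section 6 a discussion. The technical steps are given in three appendices.

## 2 The scalar potential

Let $S_N$ permute the doublets $\phi_1,\dots,\phi_N$. They decompose into a singlet and the standard representation $W$:

$$h_S=\frac1{\sqrt N}\sum_i\phi_i,\qquad h_i=\phi_i-\frac{h_S}{\sqrt N},\qquad \sum_ih_i=0 .$$

With $T=\sum_ih_i^\dagger h_i$, the potential is $V=V_2+V_4$, where $V_2=\mu_0^2h_S^\dagger h_S+\mu_1^2T$ and

$$\begin{aligned}V_4={}&\rho_1T^2+\rho_2\sum_{i,j}(h_i^\dagger h_j)^2+\rho_3(h_S^\dagger h_S)T+\rho_4(h_S^\dagger h_S)^2+\kappa\sum_i(h_i^\dagger h_i)^2\\&+\Big\{\lambda_4\sum_i(h_S^\dagger h_i)(h_i^\dagger h_i)+\lambda_7\sum_i(h_S^\dagger h_i)^2+\text{h.c.}\Big\}\\&+\rho_5\Big[T^2-\sum_{i,j}|h_i^\dagger h_j|^2\Big]+\rho_6\Big[(h_S^\dagger h_S)T-\sum_i|h_S^\dagger h_i|^2\Big].\end{aligned}\tag{2.1}$$

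This is the most general form. Indeed,

$$\mathrm{Sym}^2\mathbb C^N=2\cdot\mathbf 1\oplus2W\oplus[N-2,2],\qquad \wedge^2\mathbb C^N=W\oplus\wedge^2W,$$

which gives $4+4+1+1+1=11$ real couplings. The last line of (2.1) vanishes for neutral fields.

For $N=3$ the representation $[N-2,2]$ is absent and $\kappa$ is redundant. Setting $\kappa=0$ and marking the couplings of Ref. [4] by a tilde,

$$\rho_1=\tilde\lambda_1-\tilde\lambda_2,\quad\rho_2=\tilde\lambda_2+\tilde\lambda_3,\quad\rho_3=\tilde\lambda_5+\tilde\lambda_6,\quad\rho_4=\tilde\lambda_8,\quad\lambda_4=\sqrt6\,\tilde\lambda_4,\quad\lambda_7=\tilde\lambda_7 .$$

### 2.1 Complex coefficients

Only $\lambda_4$ and $\lambda_7$ can be complex. A rephasing of $h_S$ commutes with $S_N$ and leaves unchanged

$$J=\mathrm{Im}\,(\lambda_4^2\lambda_7^*).$$

If $J=0$, such a rephasing makes all couplings real, so CP is conserved. The converse is less obvious, because a CP transformation may mix $h_S$ with the $h_i$. For $N=3$ it is false [4].

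## 3 Explicit CP violation

In an arbitrary basis write

$$V_2=Y_{ab}\,\phi_a^\dagger\phi_b,\qquad V_4=Z_{abcd}(\phi_a^\dagger\phi_b)(\phi_c^\dagger\phi_d),\qquad Z_{abcd}=Z_{cdab}.$$

The tensor $Z^+_{abcd}=\frac12(Z_{abcd}+Z_{adcb})$ is fixed by the potential along neutral directions. It defines two self-adjoint operators. One acts on $\mathrm{Sym}^2\mathbb C^N$, and the other on $N\times N$ matrices, as in the bilinear formalism [5]:

$$\mathcal Z_{ac,bd}=Z^+_{abcd},\qquad \Lambda(X)_{ab}=Z^+_{abcd}X_{dc}.$$

Let $\{X_\alpha\}$ be an orthonormal basis of Hermitian matrices, and let $\mathrm{Tr}_2$ be the trace over the second factor. The following Hermitian matrices transform like $Y$:

$$(P_0)_{ab}=Z_{abcc},\qquad P_k=\mathrm{Tr}_2\,\mathcal Z^k\ \ (1\le k\le4),\qquad P_k'=\sum_\alpha X_\alpha\Lambda^k(X_\alpha)\ \ (1\le k\le5).$$

Let $\mathsf L_P$ and $\mathsf R_P$ denote left and right multiplication by $P$. We define

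$$\mathcal I=\sum_{P\in\{Y,P_0,P_k,P'_k\}}\mathrm{Im}\,\mathrm{Tr}\big[\mathsf R_P\,\Lambda\,\mathsf L_P\,\Lambda^2\big],\tag{3.1}$$

with $Y$ measured in any fixed unit. This is a CP-odd basis invariant, of order at most 13 for every $N$.

By $S_N$ symmetry, each $P$ has one eigenvalue on the singlet and one on $W$. Call their difference $\sigma(P)$. Appendix A shows that

$$\mathcal I=\frac{(N-1)(N-2)}{4N}\;J\,\sum_P\sigma(P)^2,\tag{3.2}$$

and proves the following statement.

**Lemma 1.** *Suppose that $J\neq0$ and that all $\sigma(P_k)$ and $\sigma(P'_k)$ with $k\ge1$ vanish. Then $N=3$ and, taking $\kappa=0$,*

$$\rho_4=\rho_1,\qquad\rho_3=2\rho_1+4\rho_2,\qquad|\lambda_4|^2=12|\lambda_7|^2 .$$

**Theorem 1.** *For $N\ge4$ the following are equivalent: (i) the potential has a CP symmetry of some order; (ii) $\mathcal I=0$; (iii) $J=0$; (iv) a real basis exists.*

*Proof.* A CP symmetry forces every CP-odd invariant to vanish, so (i) implies (ii). Eq. (3.2) and Lemma 1 give (iii). Section 2.1 gives (iv), which implies (i). ∎

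Lemma 1 involves only $Z$. Hence for $N\geq4$ explicit CP violation is always present in $V_4$ itself.

For $N=3$ we use the following results from Section 3 and Appendix C of Ref. [4].

- CP is conserved if and only if the six invariants $\mathrm I_{5Z}^{(1,2)}$, $\mathrm I_{6Z}^{(1,2)}$, $\mathrm I_{7Z}$ and $\mathrm I_{2Y3Z}$ vanish.
- They vanish exactly when $J=0$ or on "Solution 3′". This is a set of codimension greater than one, on which $\mathrm{Re}(\tilde\lambda_4^2\lambda_7^*)=6\rho_2|\lambda_7|^2-8\rho_2^3$.
- Suppose that

$$\mu_0^2=\mu_1^2,\qquad\tilde\lambda_5=2(\tilde\lambda_1+\tilde\lambda_2),\qquad\tilde\lambda_6=4\tilde\lambda_3,\qquad\tilde\lambda_8=\tilde\lambda_1-\tilde\lambda_2.\tag{3.3}$$

Then $\mathrm I_{5Z}^{(1,2)}$, $\mathrm I_{6Z}^{(1)}$ and $\mathrm I_{2Y3Z}$ vanish. If in addition

$$\mathrm I^{(2)}_{6Z}=\mathrm{Im}\,[Z_{abcd}Z_{baef}Z_{gchi}Z_{dejk}Z_{fhkl}Z_{lgij}]$$

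vanishes, then $\mathrm I_{7Z}\propto J\,(|\tilde\lambda_4|^2-2|\lambda_7|^2)^2$.

**Theorem 2.** *The $S_3$-symmetric potential conserves CP if and only if $\mathcal I=\mathrm I^{(2)}_{6Z}=0$. No single real, continuous, CP-odd invariant vanishes only on the CP-conserving potentials.*

*Proof.* Necessity is clear. For sufficiency we may assume $J\ne0$, so that $\mathcal I=0$ makes every $\sigma(P)$ vanish. Lemma 1, together with $\sigma(Y)=0$ and $\sigma(P_0)\propto4\tilde\lambda_1-\tilde\lambda_5-2\tilde\lambda_8=0$, gives (3.3) and $|\tilde\lambda_4|^2=2|\lambda_7|^2$. All six invariants then vanish.

For the second statement, take the region $J>0$ and remove Solution 3′. What remains is connected and entirely CP violating. A single sufficient invariant would have a fixed sign there.

Now consider the $\Delta(54)$-symmetric potentials with $\mu_0^2=\mu_1^2$ and

$$V_4(\lambda)=10\sum_i(\phi_i^\dagger\phi_i)^2+\Big\{\lambda\sum_{\rm cyclic}(\phi_1^\dagger\phi_2)(\phi_1^\dagger\phi_3)+\text{h.c.}\Big\}.$$

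With $\zeta=20+\mathrm{Re}\,\lambda+3i\,\mathrm{Im}\,\lambda$, their couplings are $\tilde\lambda_4=\zeta/\sqrt{18}$, $\lambda_7=\zeta^*/6$ and $\rho_2=(10-4\,\mathrm{Re}\,\lambda)/6$.

Both $\lambda=i$ and $\lambda=e^{i\pi/6}$ have $J>0$. The first is not on Solution 3′, since the relation quoted above would read $7460=8270$. Complex conjugation followed by $\phi_3\to e^{2\pi i/3}\phi_3$ sends $\lambda$ to $e^{2\pi i/3}\lambda^*$, and so maps one potential to the other. (Such equivalences of $\Delta(54)$ potentials are studied in Ref. [11].) Both potentials therefore lie in the region, and every CP-odd invariant takes opposite values on them. This is a contradiction. ∎

## 4 CP violation in different vacua

We call a non-zero neutral stationary point a **massive vacuum** if all scalars other than the three Goldstone bosons have positive squared masses. Its **pattern** lists the multiplicities of the distinct values among $\langle\phi_1\rangle,\dots,\langle\phi_N\rangle$.

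By the implicit function theorem, a massive vacuum survives small changes of the couplings. Its pattern is unchanged: distinct vevs remain distinct, and local uniqueness preserves the transpositions that fix the vacuum. We may therefore assume $\kappa\ne0$.

### 4.1 Minimisation conditions

Let $s$ and $x_i$ be the neutral components of $h_S$ and $h_i$. Put

$$Q=\sum_ix_i^2,\qquad m=\frac{\lambda_4^*s}{2\kappa},\qquad u_i=x_i+m .$$

The shift absorbs the $\lambda_4$ term:

$$V=\kappa\sum_i|u_i|^4+F,$$

$$F=\mu_0^2|s|^2+\mu_1^2T+\rho_1T^2+\rho_2|Q|^2+\rho_3'|s|^2T+\rho_4'|s|^4+2\,\mathrm{Re}(\lambda_7'\bar s^2Q).$$

Here $\rho'_{3,4}$ are shifted real couplings and $\lambda_7'=\lambda_7-\lambda_4^2/4\kappa$. Stationarity with respect to the $x_i$ says that all $u_i$ solve the same equation,

$$(|u|^2+a)u+w\bar u=b,\qquad a=\frac{1}{2\kappa}\frac{\partial F}{\partial T},\qquad\kappa w=\rho_2Q+\lambda_7'^*s^2,\tag{4.1}$$

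where $b$ is the multiplier for $\sum x_i=0$. Thus the $u_i$ are critical points in the plane of

$$f(u)=\tfrac14|u|^4+\tfrac a2|u|^2+\tfrac12\mathrm{Re}(\bar wu^2)-\mathrm{Re}(\bar bu).$$

With $u\cdot v=\mathrm{Re}(\bar uv)$, the Hessian of $f$ is

$$H(u)v=(|u|^2+a)v+w\bar v+2(u\cdot v)u.$$

Consider variations that keep $s$ and $\sum x_i$ fixed, and leave $T$ and $Q$ unchanged to first order. On them the second variation of $V$ is $4\kappa\sum_i\delta u_i\cdot H(u_i)\delta u_i$.

From here on, let $j$ label the distinct values $u_j$, with multiplicities $n_j$ and Hessians $H_j$. Each group of equal vevs can split or move as a whole. A massive vacuum must therefore satisfy two conditions.

- **(S1)** $\kappa H_j$ is positive definite whenever $n_j\ge2$.
- **(S2)** $\kappa E>0$, where $E=\sum_j\delta_j\cdot H_j\delta_j/n_j$, for all non-zero displacements obeying

$$\sum_j\delta_j=0,\qquad\sum_ju_j\cdot\delta_j=0,\qquad\sum_ju_j\delta_j=0.\tag{4.2}$$

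The Goldstone mode is exempt from (S2). It belongs to these variations only if $s=Q=0$, and then $w=0$.

### 4.2 Allowed vacua

**Theorem 3.** *For $N\ge3$, the pattern of a massive vacuum is*

$$(N),\qquad(n_1,n_2)\qquad\text{or}\qquad(n_1,n_2,1),$$

*or else one of the exceptions $(1,1,1,1)$, $(2,1,1,1)$ and $(1,1,1,1,1)$. In the last case the vevs form a regular pentagon centred at zero. Every listed pattern occurs, for all positive $n_1,n_2$, in a potential that is bounded from below and violates CP explicitly.*

*Proof.* Appendix B.1 shows that $f$ has at most two non-degenerate minima and at most one non-degenerate maximum. By (S1), at most two values are repeated. This settles the case of three or fewer distinct values.

Suppose there are at least four. If $w\ne0$, Appendix B.2 shows that the pattern is $(1,1,1,1)$ or $(2,1,1,1)$.

If $w=0$ and $b\neq0$, all solutions of (4.1) are collinear, so there are at most three. It remains to treat $w=b=0$. Then $k\ge3$ values lie on the circle $|u|^2=-a$, and $n\ge0$ vevs sit at $u=0$. On the circle $H=2uu^{\rm T}$ is singular, so no value there is repeated. At the origin $H=a<0$.

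*Case $\kappa>0$.* Move the points on the circle tangentially, and the origin freely if it is occupied. Then $E\le0$, and (4.2) imposes at most four real conditions. The solutions form a space of dimension at least $k-4$ if $n=0$, and at least $k-2$ otherwise. This space can contain only the Goldstone mode. Using (S1), three possibilities remain:

- $k=4$ and $n=0$;
- $k=3$, $n=1$ and $s=Q=0$, which is an equilateral triangle with its centre;
- $k=5$, $n=0$ and $s=Q=0$.

In the last case the elementary symmetric functions of the $u_j$ obey $e_1=e_2=0$. For points on a circle this implies $e_3=e_4=0$, so the pentagon is regular.

*Case $\kappa<0$.* Move only the points on the circle. Then $E\ge0$ on a space of dimension at least $2k-5$. Hence $k=3$ and $s=Q=0$, so the triangle is equilateral and $n\ge1$. Displacing each vertex by $v$, with $\delta_0=-3v$ at the origin, gives $E=3|a||v|^2(1-3/n)$. Thus $n\le2$.

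Appendix C constructs a massive vacuum for each pattern. A small generic change of the couplings then makes the potential CP violating, by Section 3. ∎

### 4.3 Spontaneous CP violation

For $N\ge4$, Theorem 1 allows us to take a CP-conserving potential to be real. It is then invariant under

$$\phi_i\to e^{i\theta}\phi^*_{\pi(i)},\qquad\pi\in S_N.\tag{4.3}$$

**Lemma 2.** *If $\lambda_4\ne0$ and $\mu_0^2\ne\mu_1^2$, a real potential has no CP symmetries other than (4.3).*

*Proof.* It suffices to show that a unitary symmetry $U$ is a permutation times a phase. It preserves $V_2$, so we can choose its phase such that it fixes $h_S$ and preserves $W$.

Let $x\circ x$ be the projection of $(x_i^2)$ onto $W$. (The automorphisms of this product were studied in Ref. [12].) Invariance of the $\lambda_4$ term gives $Ux\circ Ux=U(x\circ x)$, so $U$ permutes the solutions of $x\circ x=x$.

A non-zero solution has $k<N/2$ entries equal to $(N-k)/(N-2k)$, and all others equal to $-k/(N-2k)$. Its squared norm $Nk(N-k)/(N-2k)^2$ increases with $k$. Thus $U$ permutes the $N$ solutions with $k=1$. These span $W$, so $U$ is a permutation. ∎

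**Theorem 4.** *For $N\ge4$, a massive vacuum with spontaneous CP violation exists precisely for the patterns*

$$(n_1,n_2)\ \text{ with }n_1\ne n_2,\qquad(n_1,n_2,1),\qquad(2,1,1,1).$$

*For all other patterns, a massive vacuum of a real potential is invariant under one of the transformations (4.3).*

*Proof.* For each listed pattern, Appendix C gives a real potential with a massive vacuum that is invariant under none of (4.3). This property survives a small real change of the couplings, after which Lemma 2 applies.

The pattern $(N)$ and the pentagon are clearly invariant. For $(n,n)$ we have $x_i=\pm x$, and the case $s=0$ is again clear. Otherwise, $V$ depends on the phase of $x/s$ only through the $\lambda_7$ term. At a massive vacuum $x/s$ is therefore real or imaginary, and both possibilities are invariant.

Suppose finally that a vacuum of pattern $(1,1,1,1)$ is not invariant. After a small real change of the couplings, we may assume that $\kappa$, $\lambda_4$, $\rho_2$ and

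$$g=\lambda_7'+3\rho_2\lambda_4^2/\kappa^2$$

are all non-zero. Choose $s$ real, and choose $Q$ real if $s=0$. Then $m$ is real. Since $e_2=6m^2-Q/2$, eq. (4.1) gives

$$\kappa w=gs^2-2\rho_2e_2.\tag{4.4}$$

*Case $w\ne0$.* Appendix B.1 shows that $\bar we_2$ is real. If $s\ne0$, eq. (4.4) then makes $w$ real. If $s=0$, it is real by our choice of phase. Hence $Q$ is real.

Next, $b$ is real. For $s\ne0$, multiply (4.1) by $\bar u_j$ and sum, obtaining $4m\,\mathrm{Im}\,b=0$. For $s=0$, stationarity in $s$ gives $\sum x_j|x_j|^2=0$, and summing (4.1) gives $b=0$.

For real $w\ne0$ and real $b$, the non-real solutions of (4.1) form at most one conjugate pair. Since $\sum u_j$ is real, the vacuum contains both members or neither. It is therefore invariant.

*Case $w=0$.* By the proof of Theorem 3, the vacuum is either an equilateral triangle with its centre and $s=0$, which is invariant, or four points on a circle. Rescale the circle to unit radius, so that $e_3=\bar e_1e_4$ and $e_2=\bar e_2e_4$.

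If $s\ne0$, eq. (4.4) makes $e_2$ real and non-zero. Then $e_4=1$ and all $e_k$ are real, so the set $\{u_j\}$ equals its conjugate. If $s=0$, then $e_1=e_2=e_3=0$ and the points form a square. Each case contradicts the assumption. ∎

The results are collected in Table 1.

| Pattern | $N$ | Explicit CPV | Spontaneous CPV |
|---|---|---|---|
| $(N)$ | any | yes | no |
| $(n_1,n_2)$ | any | yes | iff $n_1\ne n_2$ |
| $(n_1,n_2,1)$ | any | yes | yes |
| $(1,1,1,1)$ | 4 | yes | no |
| $(2,1,1,1)$ | 5 | yes | yes |
| regular pentagon | 5 | yes | no |

*Table 1: All massive vacua for $N\ge4$, and the types of CP violation (CPV) they allow.*

### 4.4 Massless states

The restriction to massive vacua is essential. Let $\bar t$ be the mean of the $|u_i|^2$. For $\lambda_4\neq0$ write

$$V=\kappa\sum_i(|u_i|^2-\bar t\,)^2+\tilde F(s,T,Q).$$

Take $\kappa>0$ and $N\ge5$. As in Appendix C.1, choose $\tilde F$ to have a non-degenerate minimum at the moments of $N$ distinct points on a circle $|u|={\rm const}$.

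The map from the $N$ angles to $(\sum u_i,\sum u_i^2)$ has rank four, because a non-zero trigonometric polynomial of degree two has at most four zeros. Hence, on an open set of couplings, the minima form a family of dimension $N-4$ with all vevs distinct. No symmetry enforces these flat directions. They are accidental in the sense of Ref. [13].

## 5 Yukawa Lagrangian

Following Ref. [10], take $N$ quark generations, with $Q_L$, $u_R$ and $d_R$ in the permutation representation. We use the known principle that a residual symmetry constrains masses and mixing [14].

**Corollary.** *In a massive vacuum:*

1. *Non-degenerate quark masses require $N\le5$.*
2. *A CKM matrix without a decoupled generation requires $N\le4$ and all vevs distinct.*
3. *For $N=4$, if all scalar and Yukawa couplings are real, such a CKM matrix conserves CP.*

*Proof.* The matrices $\mathcal H_{u,d}=\mathcal M_{u,d}\mathcal M_{u,d}^\dagger$ commute with every permutation that fixes the vacuum up to a phase.

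A value repeated $n\ge3$ times gives $n-1$ equal masses. By Theorem 3, patterns with all multiplicities at most two have $N\le5$.

A repeated value also leaves a transposition unbroken. Its one-dimensional odd subspace is an eigenspace of both $\mathcal H_u$ and $\mathcal H_d$, so one generation decouples. For the pentagon, both matrices commute with a five-cycle and are simultaneously diagonal. This proves the second statement.

Finally, Theorem 4 gives a permutation matrix $P$ with $\mathcal H_{u,d}^*=P\,\mathcal H_{u,d}P^{\rm T}$. This is CP invariance of the quark mixing. ∎

## 6 Discussion

The minimal number of invariants that decide explicit CP conservation is two for $S_3$ and one for every larger $S_N$. The difference arises because, for $N=3$, the potential can violate CP without singling out the singlet direction.

The massive vacua for all $N$ fall into the six classes of Table 1. For $N\ge6$, each of them leaves a subgroup $S_{n_1}\times S_{n_2}$ unbroken, with $n_1+n_2\ge N-1$.

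For real $S_3$ potentials, the CP-violating vacua with three distinct vevs, C-IV-c and C-IV-f, contain a massless scalar [2–4]. Theorem 4 shows that this obstruction extends to all $N$: spontaneous CP violation with all vevs distinct always entails a massless scalar.

Our classification concerns local minima. We have not determined which one is deepest for given couplings, nor how loops lift the flat directions of Section 4.4. We also do not claim that the order of $\mathcal I$ is minimal.

## A CP-odd invariants

Let $e_S$ be the unit singlet vector, $\Pi=e_Se_S^{\rm T}$ and $\nu=1-2/N$. Let $\epsilon_i$ be the projections of the coordinate vectors onto $W$. For a real unit vector $e\in W$, the matrix

$$D_e=\nu^{-1/2}\sum_ie_i\,\epsilon_i\epsilon_i^{\rm T}$$

has unit norm. The three copies of $W$ in matrix space are spanned by $D_e$, $X_+=e_Se^{\rm T}$ and $X_-=e\,e_S^{\rm T}$. From (2.1),

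$$\Lambda_{-+}=\lambda_7^*,\qquad\Lambda_{+D}=\Lambda_{D-}=\tfrac12\sqrt\nu\,\lambda_4 .$$

Insert $P={\rm const}+\sigma(P)\Pi$ into (3.1). Terms with fewer than two projectors are real, and so is the contribution of the matrix $\Pi$ to the trace. What remains is

$$(N-1)\,\sigma(P)^2\,\mathrm{Im}\big[\Lambda_{-+}(\Lambda^2)_{+-}\big]=\tfrac14(N-1)\,\nu\,\sigma(P)^2J.$$

This proves (3.2).

### A.1 Proof of Lemma 1

Since $P_1=\Lambda(1)$, the condition $\sigma(P_1)=0$ makes both $1$ and $\Pi-1/N$ eigenvectors of $\Lambda$.

Assign the weight $N\|Xe_S\|^2-1$ to each unit Hermitian eigenvector $X$ of $\Lambda$. Assign the weight $N\langle\Psi|\Pi\otimes1|\Psi\rangle-1$ to each unit eigenvector $\Psi$ of $\mathcal Z$. In both cases the weights sum to zero, and the identity matrix has weight zero.

The weighted sums of the $k$-th powers of the eigenvalues are $(N-1)\sigma(P'_k)$ and $(N-1)\sigma(P_k)$, respectively. There are at most six distinct eigenvalues of $\Lambda$ on traceless matrices, and at most five of $\mathcal Z$. A Vandermonde argument therefore shows that **the total weight of every eigenvalue vanishes**.

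Subtracting $\rho_1(\sum\phi_i^\dagger\phi_i)^2$ from $V_4$ shifts each of these spectra by a constant, so we set $\rho_1=0$. Take $\lambda_7$ real, and put

$$c=\rho_3/2,\qquad K=\nu\kappa,\qquad\ell=\sqrt{\nu/2}\,|\lambda_4|,\qquad\alpha=\arg\lambda_4.$$

On the three copies of $W$, in a Hermitian basis starting with $D_e$, the operator $\Lambda$ acts as

$$B=\begin{pmatrix}\rho_2+K&\ell\cos\alpha&\ell\sin\alpha\\ \ell\cos\alpha&c/2+\lambda_7&0\\ \ell\sin\alpha&0&c/2-\lambda_7\end{pmatrix}.$$

Since $J\ne0$, its eigenvalues $\beta_1,\beta_2,\beta_3$ are distinct, and the squared first components $q_i$ of its eigenvectors are positive. The spectrum of $\Lambda$ on traceless matrices is as follows.

| Subspace | Eigenvalue | Total weight |
|---|---|---|
| $\Pi-1/N$ | $\rho_4-c/2$ | $N-2$ |
| $W$, three copies | $\beta_i$ | $\frac12(N-1)(N-2-Nq_i)$ |
| $[N-2,2]$ | $\rho_2$ | $-\frac12N(N-3)$ |
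| $\wedge^2W$ | $-\rho_2$ | $-\frac12(N-1)(N-2)$ |

A single $\beta_i$ cannot cancel the weight of $\wedge^2W$, because $q_i>0$. Hence $\rho_4-c/2=-\rho_2$.

*Case $N=3$, with $\kappa=0$.* The first and last weights cancel, so all $q_i=1/3$. Then $B_{11}=\frac13\mathrm{Tr}B$ and $(B^2)_{11}=\frac13\mathrm{Tr}B^2$. These give $\rho_2=c/2$ and $\ell^2=2\lambda_7^2$, and so $\rho_4=0$. Restoring $\rho_1$ yields the stated relations.

*Case $N\ge4$.* The first and last weights have a negative sum, so one eigenvalue of $B$ must join them, say $\beta_1=-\rho_2$. The three then have total weight $N-2-\frac12N(N-1)q_1$. This is too small to cancel $[N-2,2]$, since $N-2\le\frac12N(N-3)$. Hence a different eigenvalue satisfies $\beta_3=\rho_2$, and $\rho_2\ne0$. The weights now fix

$$q_1=\frac{2(N-2)}{N(N-1)},\qquad q_2=\frac{N-2}N,\qquad q_3=\frac2{N(N-1)}.$$

With $\bar\beta=\sum q_i\beta_i$ we have $K=\bar\beta-\beta_3$, $c=\beta_2-\bar\beta$ and $\ell^2=\sum q_i\beta_i^2-\bar\beta^2$. Therefore

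$$cK-\ell^2=-q_1(\beta_1-\beta_2)(\beta_1-\beta_3)\ne0.\tag{A.1}$$

Now turn to $\mathcal Z$. It vanishes on $[N-2,2]$, which has weight $-\frac12N(N-3)$. On the two copies of $W$ it acts, up to phases, as

$$\begin{pmatrix}c&\ell\\ \ell&K\end{pmatrix}.$$

By (A.1) this block has no zero eigenvalue. The negative weight must therefore be cancelled by an eigenvector in the two-dimensional singlet block.

That block is not diagonal, because $\lambda_7\ne0$. Its eigenvectors have distinct eigenvalues and weights $Np-1$ and $N(1-p)-1$, with $0<p<1$. The equation $Np-1=\frac12N(N-3)$ forces $N=4$ and $p=3/4$.

The other singlet then has weight zero. Each eigenvector of the $W$ block must also have weight zero, which for $N=4$ means $c=K$. But the values of $q_i$ give $c-K=4\rho_2/3\ne0$, a contradiction. ∎

## B Minimisation conditions

### B.1 Critical points of $f$

Let $w\ne0$. Rotate and rescale so that $w=1$, and write $u=\xi+i\eta$, $b=b_1+ib_2$ and $\chi=|u|^2+a$. Eq. (4.1) becomes

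$$(\chi+1)\xi=b_1,\qquad(\chi-1)\eta=b_2.\tag{B.1}$$

For $b_1b_2\ne0$, its solutions correspond to the zeros of

$$\varphi(\chi)=\chi-a-\frac{b_1^2}{(\chi+1)^2}-\frac{b_2^2}{(\chi-1)^2},$$

and $\det H=(\chi^2-1)\varphi'(\chi)$. The function $\varphi$ is strictly concave on each of its three intervals, and $H={\rm diag}(\chi+1,\chi-1)+2uu^{\rm T}$. The simple zeros are therefore:

- one minimum with $\chi>1$;
- possibly a saddle and a minimum with $|\chi|<1$;
- possibly a maximum and a saddle with $\chi<-1$.

Non-degenerate critical points survive perturbations. So, for all $(a,w,b)$, there are at most two non-degenerate minima and one non-degenerate maximum.

**Approximation.** For $w\neq0$, any four or five distinct critical points are limits of critical points of functions $f$ that have five non-degenerate ones and $b_1b_2\ne0$.

To see this, first let $b_1b_2\ne0$. At most one zero of $\varphi$ is then double, and lowering $a$ splits it. If $b_2=0$, the non-real conjugate pair must be present. It is non-degenerate, and the real solutions have $\chi\neq1$. The only possible degeneracy is a double root of the real cubic, which a change of $b_1$ splits. The case $b_1=0$ is analogous.

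**Sum rules.** Return to general $w$. Eliminating $\bar u$ from (4.1) gives

$$(\bar wu-\bar b)(u^2+w)^2+(bu+aw)(b-au)=0.$$

When there are five critical points, they are the roots of this quintic. Its leading coefficients, and those of the numerator of $\varphi$, give

$$\sum u=M\equiv\bar b/\bar w,\qquad\sum u^2=M^2-4w,\qquad\sum|u|^2=-4a.\tag{B.2}$$

Omit one critical point $U$, and let $y=|U|^2+a$. By (4.1), the other four sum to $y\bar U/\bar w$. Their second elementary symmetric function is thus

$$e_2=2w-y|U|^2/\bar w.$$

Hence $\bar we_2$ is real. By the approximation above, this holds for any four distinct critical points.

### B.2 Four or more distinct values with $w\ne0$

A line contains at most three critical points, so the constraints (4.2) have rank five. Conditions (S1) and (S2) are then open. We may therefore assume that $f$ has five non-degenerate critical points and that $b_1b_2\neq0$.

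For a change of parameters $p=(\delta a,\delta w,\delta b)$, define

$$L_jp=\delta a\,u_j+\delta w\,\bar u_j-\delta b.$$

The constraints (4.2) read $\sum L_j^{\rm T}\delta_j=0$. The critical points move by $-H_j^{-1}L_jp$. Differentiating (B.2) therefore gives

$$G(p)\equiv\sum_{j=1}^5L_jp\cdot H_j^{-1}L_jp=2\,\delta a^2+2|\delta w|^2+\mathrm{Re}(\bar w\,\delta M^2).\tag{B.3}$$

Thus $G$ has signature $(4,1)$, while $\bigoplus H_j$ has signature $(6,4)$.

The vectors $(H_j^{-1}L_jp)_j$ form the orthogonal complement of the space (4.2) with respect to $\bigoplus H_j$. It follows that $E_5=\sum_{j=1}^5\delta_j\cdot H_j\delta_j$ has signature $(2,3)$ on that space.

By (S1), $\kappa E_5\ge\kappa E$ on displacements of the occupied points. If $\kappa>0$, four occupied points would give three positive directions of $E_5$. If $\kappa<0$, five occupied points would give five negative directions. Both are impossible.

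Hence $\kappa<0$ and exactly four points are occupied. Only the maximum $u_0$ can be repeated, say $n$ times. It remains to exclude $n\ge3$.

Let $U$ be the unoccupied point, and consider

$$\mathcal K=\begin{pmatrix}G&L_0^{\rm T}&L_U^{\rm T}\\ L_0&-H_0/(n-1)&0\\ L_U&0&H_U\end{pmatrix}.$$

Write $\mathrm n_+$ for the number of positive eigenvalues. The Schur complement of the lower block is

$$G_n=\sum_{j\ne U}n_jL_j^{\rm T}H_j^{-1}L_j.$$

Since $E$ is negative definite on (4.2), the same orthogonal decomposition gives $\mathrm n_+(G_n)=6-\mathrm n_+(H_U)$. The lower block has $\mathrm n_+=2+\mathrm n_+(H_U)$, so $\mathrm n_+(\mathcal K)=8$. As $\mathrm n_+(G)=4$, the $4\times4$ Schur complement $\Phi$ of $G$ must be positive definite.

Set $w=1$, $\chi_0=-z<-1$, $\chi_U=y$ and $t=|U|^2$. Then $L_jp=(\delta a-\chi_j\delta w)u_j-\delta\bar M$. Using (B.3), for $v,r\in\mathbb C$,

$$\begin{aligned}\Phi(v,r)={}&-\frac{v\cdot H_0v}{n-1}+r\cdot H_Ur-\tfrac12(u_0\cdot v+U\cdot r)^2\\&-\tfrac12\big|y\bar Ur-z\bar u_0v\big|^2-\mathrm{Re}(v+r)^2 .\end{aligned}$$

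First, $\Phi(0,iU)=yt(1-yt/2)$, so positivity requires $y>0$.

Next write $U=U_1+iU_2$ and $u_0=\xi_0+i\eta_0$. Eq. (B.1) gives

$$z|\xi_0|=\frac{z(1+y)}{z-1}|U_1|\ge|U_1|,\qquad z\eta_0=\theta U_2,\qquad\theta=\frac{z(1-y)}{z+1}<1.$$

Direct substitution yields

$$2\Phi(1,-iU_2U)=\frac{2(z-1-2\xi_0^2)}{n-1}-2-(1+z^2)\xi_0^2+U_2^2\big[2yt-4-(\theta-yt)^2\big].$$

The bracket equals $2\theta-3-(yt-\theta-1)^2$, which is less than $-1$. For $n\ge3$ we conclude that

$$2\Phi(1,-iU_2U)\le z-3-t.$$

This is negative, because $t=|u_0|^2+y+z>z$. Hence $n\le2$. ∎

## C Construction of the vacua

### C.1 From points to potentials

Take critical points of some $f$ that satisfy (S1) and (S2), with no exempt mode, for $\kappa=1$ or $\kappa=-1$. Let $m$ be their centroid, counted with multiplicity. Set $s=1$, $x_i=u_i-m$ and $\lambda_4=2\kappa\bar m$, and let $T_0,Q_0$ be the resulting values of $T,Q$. Consider

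$$\begin{aligned}V={}&\kappa\sum_i|u_i|^4+2\kappa aT+2\kappa\,\mathrm{Re}(\bar w\bar s^2Q)+\gamma|s|^2\\&+\Omega\big[(T-T_0)^2+(|s|^2-1)^2+|Q-Q_0s^2|^2\big].\end{aligned}\tag{C.1}$$

Up to a constant, this has the form of Section 2. Choose $\gamma$ to ensure stationarity in $s$.

In the gauge with $s$ real, the $\Omega$ term adds a non-negative form to the Hessian. Its kernel consists exactly of the variations covered by (S1) and (S2). The neutral Hessian is therefore positive definite for large $\Omega$.

The last square in (C.1) extends to doublets as $\sum_{\alpha\beta}|\sum_ih_{i\alpha}h_{i\beta}-Q_0h_{S\alpha}h_{S\beta}|^2\ge0$. Large $\Omega$ thus also makes $V$ bounded from below. Large positive $\rho_5$ and $\rho_6$ then make the charged squared masses positive without affecting the neutral sector.

**Real couplings.** Suppose that the points are not collinear, and that $m$ and $\sum_iu_i^2$ are real. The only possibly complex coupling is $\lambda_7'=\kappa\bar w-\Omega\bar Q_0$.

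The points form a non-degenerate constrained extremum of $\sum|u_i|^4$, with constraints of full rank. They therefore depend smoothly on $Q_0$, with the same pattern, and so does $w$. For large $\Omega$, a small shift of $Q_0$ solves $\Omega\,\mathrm{Im}\,Q_0=\kappa\,\mathrm{Im}\,w$ and makes all couplings real.

If the original points, counted with multiplicity, differ from their complex conjugates, the resulting vacuum is invariant under none of (4.3).

### C.2 One or two values, and distinct points on a circle

For the pattern $(N)$, take $\mu_0^2<0$ and $\mu_1^2$ large in any potential with positive quartic part.

For $(n_1,n_2)$, take $\kappa=1$ and

$$f=\tfrac14(|u|^2-2)^2+\tfrac12(\eta-1)^2.$$

Its minima $\pm1+i$ are non-degenerate, so (S1) and (S2) hold.

To obtain real couplings, rotate the plane so that the centroid $m$ is real. The ratio $w/Q_0$ is real. In (C.1), replace both terms involving $Q$ by $(w/Q_0)|Q|^2$. Then $\lambda_7'=0$ and $\lambda_7=m^2>0$.

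The modes that split a group of equal vevs are stable by (S1), and by symmetry they do not mix with the others. Large $\Omega$ fixes $|s|$ and $T$. The only remaining mode is the phase $\psi$ of $x_1/s$, with potential $C_1\cos\psi+C_2\cos2\psi$ and $C_2\propto\lambda_7>0$. At our stationary point $\sin\psi\ne0$, so the curvature is $4C_2\sin^2\psi>0$. For $n_1\ne n_2$, this vacuum is invariant under none of (4.3).

For $(1,1,1,1)$, take $\kappa=1$, $f=\frac14(|u|^2-1)^2$ and the points $1,-1,i,e^{i\pi/4}$. Here $E$ vanishes only on tangential displacements, and none of these satisfies (4.2). Dropping the last point gives $(1,1,1)$.

The pentagon is the minimum of

$$V=\sum_i(|x_i|^2-1)^2+|Q|^2+|s|^2+|s|^4.$$

Its only neutral zero mode is the overall phase.

### C.3 The patterns $(n_1,n_2,1)$ with $n_1\ge3$

For three non-collinear values, the solutions of (4.2) are the multiples of

$$(\delta_1,\delta_2,\delta_3)=(u_2-u_3,\ u_3-u_1,\ u_1-u_2).\tag{C.2}$$

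Take $\kappa=1$ and

$$f=\tfrac14|u|^4-\tfrac72\xi^2+6\xi+\tfrac12(\varepsilon^2\alpha-4)\eta^2+\varepsilon^3(\gamma\xi-\beta)\eta .$$

We seek critical points with multiplicities $n_1,n_2,1$ of the form

$$u_j=2+\varepsilon^2X_j+i\varepsilon Y_j\quad(j=1,3),\qquad u_2=-3+\varepsilon^2X_2+i\varepsilon^3Y_2,$$

with $Y_1=-1$. Impose the six stationarity equations and the reality of $\sum_iu_i$ and $\sum_i(u_i-2)^2$. After removing the leading powers of $\varepsilon$, the equations at $\varepsilon=0$ are

$$Y_3=n_1,\qquad X_2=0,\qquad 5X_j=-2Y_j^2,\qquad5n_2Y_2=n_1X_1Y_1+X_3Y_3,$$

$$\big(\alpha-\tfrac35Y_j^2\big)Y_j=\beta-2\gamma,\qquad\beta+3\gamma=5Y_2,$$

where $j=1,3$. This system is block triangular with invertible Jacobian, so its solution continues to small $\varepsilon\neq0$. It has $\alpha=\frac35(n_1^2-n_1+1)$. To leading order,

$$(H_1)_{\xi\xi}=5,\qquad\det H_1=3\varepsilon^2(n_1+1)(n_1-2),$$

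$$H_2={\rm diag}(20,5),\qquad E=125\Big(1+\frac1{n_1}\Big).$$

Conditions (S1) and (S2) hold for $n_1\ge3$ and every $n_2\ge1$. The repeated value $u_1$ is not real, and its conjugate is not occupied. Appendix C.1 therefore gives the required real potential.

### C.4 The three remaining patterns

Write $f=\frac14|u|^4+\frac12u^{\rm T}Au-b\cdot u$, so that $H=|u|^2+A+2uu^{\rm T}$. In each example, $b=(|u_j|^2+A)u_j$ is the same at all listed points.

**Pattern $(2,2,1)$, with $\kappa=1$.** Take $4-i$ twice, $-4-i$ twice, and $4i$, with $A=-{\rm diag}(17,\,81/5)$. At the repeated values,

$$H=\begin{pmatrix}32&\mp8\\ \mp8&14/5\end{pmatrix}>0.$$

The displacement (C.2) gives $E=198$.

**Pattern $(2,1,1)$, with $\kappa=-1$.** Let $h=\sqrt{1125/2}$. Take $u_1=22+ih$ twice, $u_2=-23-5ih$ and $u_3=-53+3ih$. Then

$$A=-\begin{pmatrix}12439/2&70h/3\\70h/3&12159\end{pmatrix},\qquad H_1=\begin{pmatrix}-4205&62h/3\\62h/3&-19975/2\end{pmatrix}<0.$$

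The displacement (C.2) gives

$$E=-\tfrac12(368\,914\,500)+86\,923\,125+29\,251\,125<0.$$

**Pattern $(2,1,1,1)$, with $\kappa=-1$.** Let $h=\sqrt{280/3}$. Take $1$ twice, $10$, and $-6\pm ih$, with $A=-{\rm diag}(111,\,388/3)$. The Hessians are, in that order,

$${\rm diag}\big(-108,-\tfrac{385}3\big),\qquad{\rm diag}\big(189,-\tfrac{88}3\big),\qquad\begin{pmatrix}271/3&\mp12h\\ \mp12h&560/3\end{pmatrix}.$$

A basis of (4.2) consists of $d=(-32,14,9,9)$, $id$ and $(0,\,2ih,\,-16-ih,\,16-ih)$. In this basis,

$$E=-\begin{pmatrix}3618&0&0\\0&41216&2176h/3\\0&2176h/3&1536\end{pmatrix},$$

which is negative definite. Finally, multiply all the points by $i$.

In all three examples, $\sum_iu_i$ and $\sum_iu_i^2$ are real, and the points differ from their conjugates. Appendix C.1 then completes the existence statements of Theorems 3 and 4.

## References

[1] E. Derman, Phys. Rev. D 19 (1979) 317.

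[2] D. Emmanuel-Costa, O. M. Ogreid, P. Osland and M. N. Rebelo, *Spontaneous symmetry breaking in the $S_3$-symmetric scalar sector*, arXiv:1601.04654.

[3] A. Kunčinas, O. M. Ogreid, P. Osland and M. N. Rebelo, *$S_3$-inspired three-Higgs-doublet models: A class with a complex vacuum*, arXiv:2001.01994.

[4] A. Kunčinas, O. M. Ogreid, P. Osland and M. N. Rebelo, *Complex $S_3$-symmetric 3HDM*, arXiv:2302.07210.

[5] C. C. Nishi, *CP violation conditions in N-Higgs-doublet potentials*, hep-ph/0605153.

[6] R. Plantey and M. Aa. Solberg, *Computable conditions for order-2 CP symmetry in NHDM potentials*, arXiv:2404.02004.

[7] I. P. Ivanov, C. C. Nishi, J. P. Silva and A. Trautner, *Basis-invariant conditions for CP symmetry of order 4*, arXiv:1810.13396.

[8] E. Bryan and A. Rajaraman, *The Hilbert series and the flavor invariants of the 3HDM*, arXiv:2604.18895.

[9] D.-P. Fu and M. Takeuchi, *Spontaneous CP violation in the $D_5$-symmetric four-Higgs-doublet models*, arXiv:2603.15849.

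[10] E. Derman and H.-S. Tsao, *$SU(2)\times U(1)\times S_n$ flavor dynamics and a bound on the number of flavors*, Phys. Rev. D 20 (1979) 1207.

[11] M. Fallbacher and A. Trautner, *Symmetries of symmetries and geometrical CP violation*, arXiv:1502.01829.

[12] K. Harada, *On a commutative nonassociative algebra associated with a doubly transitive group*, J. Algebra 91 (1984) 192.

[13] F. Brümmer, G. Ferrante, M. Frigerio and T. Hambye, *Accidentally light scalars from large representations*, arXiv:2307.10092.

[14] R. González Felipe, I. P. Ivanov, C. C. Nishi, H. Serôdio and J. P. Silva, *Constraining multi-Higgs flavour models*, arXiv:1401.5807.
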